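\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}

\title{Shortest expected delay routing with arbitrary service rates:\\
the equilibrium distribution in all states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

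\begin{abstract}
We study two exponential servers with rates $1$ and $s$, fed by a Poisson stream that is routed by shortest expected delay. For integer $s$ the equilibrium distribution is known to be a tree of product forms, outside a finite set of states of unspecified size. We construct such a tree for every real $s>0$, give its coefficients in closed form, and prove that its levels converge geometrically, without an exceptional set. For rational $s$ the tree branches finitely, and the series converges absolutely outside an explicit box. For irrational $s$ it branches infinitely. This is unavoidable: the generating function of the probabilities on an axis is meromorphic if $s$ is rational and has a natural boundary if it is not.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider two parallel queues with exponential servers of rates $\mu_1=1$ and $\mu_2=s$, and a Poisson stream of customers of rate $\lambda$. Under shortest expected delay (SED) routing, a customer who finds $i$ customers in queue~1 and $j$ in queue~2 joins queue~1 if $(i+1)/\mu_1<(j+1)/\mu_2$, and queue~2 if the opposite inequality holds. A tie is decided in favor of queue~1 with probability $q\in[0,1]$. Throughout,
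\[
\mu=\mu_1+\mu_2,\qquad \Lambda=\lambda+\mu,\qquad \rho=\lambda/\mu\in(0,1).
\]
The queue length process is then ergodic. We denote its equilibrium distribution by $\pi(i,j)$.

For $s=1$ this is the shortest queue problem. Kingman \cite{Ki} showed that its generating function is meromorphic, and Adan, Wessels and Zijm \cite{AWZ90} expressed $\pi$ as a series of product forms by the \emph{compensation approach}. Shortest queue routing with unequal servers is treated in \cite{AWZ91,Co,DFT}, and tail asymptotics are derived in \cite{FM}. In all these papers the routing decision changes along a line of slope one.

Under SED routing the line has slope $s$. The closest earlier work is that of Selen, Adan, Kapodistria and van Leeuwaarden \cite{SAKL}. For integer $s$, their main theorem states that there is an $N$ such that $\pi$ is given by a tree of product forms when $\max(i,\lfloor j/s\rfloor)>N$, and in the states with $i=\lfloor j/s\rfloor=N$. The other probabilities are left to a finite linear system. No bound on $N$ is proved, although $N=1$ is computed in ten examples. The coefficients are found from a linear system at each node of the tree. An extension to rational $s$ is indicated in a remark. Irrational $s$ is outside the scope of the method, which relies on periodicity along the switching line. Related work on SED routing concerns approximations \cite{SAK} and the learning of unknown rates \cite{KSSW}; we know of no exact analysis beyond \cite{SAKL}.

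In this paper we remove the restriction on $s$, the exceptional set, and the linear systems. Section~\ref{sec:eq} sets up the equilibrium equations. Section~\ref{sec:contribution} describes the solution and compares it with earlier ones. The proofs are in Section~\ref{sec:applying} and two appendices, and Section~\ref{sec:conclusion} concludes.

\section{Equilibrium equations}\label{sec:eq}

We keep the original coordinates and work on all of $\Z^2$. For $w=(i,j)$ put
\[
\lv w=i+j,\qquad \delta(w)=j/\mu_2-i/\mu_1,\qquad t(w)=\max(i/\mu_1,\,j/\mu_2).
\]
We call $t(w)$ the \emph{rank} of $w$, and write $D_t=\{w:t(w)>t\}$ and $D=D_0$. Let $W_1,W_0,W_2$ be the sets on which $\delta$ is positive, zero and negative. An arrival in state $w$ joins queue~1 with probability $\chi(w)$, which equals $1$, $q$ or $0$ according as $w+(1,1)$ lies in $W_1$, $W_0$ or $W_2$. With $e_1,e_2$ the unit vectors, define
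\begin{align*}
(fL)(w)={}&\Lambda f(w)-\mu_1f(w+e_1)-\mu_2f(w+e_2)\\
&-\lambda\chi(w-e_1)f(w-e_1)-\lambda(1-\chi(w-e_2))f(w-e_2).
\end{align*}
Let $L_1$ and $L_2$ be the same operator with $\chi\equiv1$ and $\chi\equiv0$. The \emph{seam} is the strip $\Gamma=\{-1/\mu_2\le\delta\le1/\mu_1\}$. On $W_k\setminus\Gamma$ we have $fL=fL_k$, and this expression involves only values of $f$ on $W_k$. A product form $x^iy^j$ is annihilated by $L_k$ if $Q_k(x,y)=0$, where
\[
Q_1(x,y)=\Lambda-\lambda/x-\mu_1x-\mu_2y,\qquad Q_2(x,y)=\Lambda-\lambda/y-\mu_1x-\mu_2y .
\]
The error on the axes is recorded on the set $E=\{(-1,j):j\ge1\}\cup\{(i,-1):i\ge1\}$ by
\[
Bf(-1,j)=\lambda f(-1,j)-\mu_1f(0,j),\qquad Bf(i,-1)=\lambda f(i,-1)-\mu_2f(i,0).
\]

\begin{lemma}\label{lem:foster}
If $f$ is absolutely summable over $\N^2$, $fL=0$ on $\N^2\setminus\{0\}$ and $Bf=0$, then $f$ is a multiple of $\pi$ on $\N^2$.
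\end{lemma}

\begin{proof}
For $i,j\ge1$ the equation $fL=0$ is the equilibrium equation. At $(0,j)$ we have $\chi(-1,j)=1$, and substituting $\lambda f(-1,j)=\mu_1f(0,j)$ gives the equilibrium equation. The same holds at $(i,0)$. The equation at the origin follows by summing all the others. An absolutely summable solution of the equilibrium equations of an ergodic process with bounded rates is a multiple of $\pi$.
\end{proof}

It suffices to give $\pi$ on $W_1\cup W_2$. Indeed, the neighbors of a state in $W_0$ lie in $W_1\cup W_2$, and
\begin{equation}\label{eq:line}
\begin{aligned}
\lambda\pi(0,0)&=\mu_1\pi(1,0)+\mu_2\pi(0,1),\\
\Lambda\pi(w)&=\lambda\pi(w-e_1)+\lambda\pi(w-e_2)+\mu_1\pi(w+e_1)+\mu_2\pi(w+e_2)
\end{aligned}
\end{equation}
for the other states $w\in W_0$.

Every statement about $W_1$ has a \emph{mirror image} about $W_2$, obtained by exchanging the servers; this replaces $s=\mu_2/\mu_1$ by $1/s$ and $q$ by $1-q$. We prove one statement of each pair. The letter $M$ denotes finite constants that do not depend on the state. If $s$ is rational, we write $s=s_2/s_1$ in lowest terms.

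\section{The compensation approach and our contribution}\label{sec:contribution}

The compensation approach starts from a solution of $fL=0$ and adds product forms that alternately repair the equations on the axes and on the seam. The terms form a sequence in \cite{AWZ90}, a binary tree in \cite{AWZ91}, and an $(s+1)$-fold tree in \cite{SAKL}. We now define a tree for every real $s>0$.

For $|y|<1$ the equation $Q_1(x,y)=0$ has roots $X_\pm(y)$ with $|X_-|<1<|X_+|$. The mirror images are $Y_\pm(x)$. A node $u$ has a type $k\in\{1,2\}$ and carries two terms, $\eta_ux_u^iy_u^j$ and its reflection $\nu_u\hat x_u^i\hat y_u^j$, both living on $W_k$.

\medskip\noindent\textbf{Reflection.} A node of type~1 has $x_u=X_+(y_u)$, and we put
\begin{equation}\label{eq:reflect}
(\hat x_u,\hat y_u)=(X_-(y_u),y_u),\quad \nu_u=\frac{1-\hat x_u}{x_u-1}\,\eta_u,\quad
\Delta_u=x_u-y_u,\quad\hat\Delta_u=\hat x_u-\hat y_u .
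\end{equation}
For type~2 we take the mirror image; in particular $\Delta_u=y_u-x_u$ and $\hat\Delta_u=\hat y_u-\hat x_u$.

\medskip\noindent\textbf{Branching.} Given a pair $(x_*,y_*)$, consider the curve
\[
x(\xi)=x_*e^{-\xi/\mu_1},\qquad y(\xi)=y_*e^{\xi/\mu_2},\qquad \xi\in\C .
\]
Let $Z_1$ be the set of $\xi$ with $Q_1(x(\xi),y(\xi))=0$ and $|x(\xi)|>1$. Let $Z_2$ be the set with $Q_2(x(\xi),y(\xi))=0$ and $|y(\xi)|>1$, and let $Z=Z_1\cup Z_2$. Each $\xi\in Z_k$ gives a node of type $k$ with parameters $(x(\xi),y(\xi))$ and a weight $\ell_\xi$.

If $s$ is irrational, then $Z$ is countably infinite and
\begin{equation}\label{eq:ell-irr}
\ell_\xi=e^{(1/\mu_1-1/\mu_2)\xi/2}\lim_{R\to\infty}\prod_{\xi'\in Z\setminus\{\xi\},\ |\xi'|<R}\frac{\xi'}{\xi'-\xi}.
\end{equation}
If $s$ is rational, we identify values of $\xi$ with the same $\zeta=e^{\xi/(\mu_1s_2)}$, so that the curve is $(x_*\zeta^{-s_2},y_*\zeta^{s_1})$. Then $Z$ has $s_1+s_2$ elements, and with products taken over $Z$,
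\begin{equation}\label{eq:ell-rat}
\ell_\xi=\frac{\tau_1\zeta+\tau_2}{\tau_1+\tau_2}\,\zeta^{s_2-1}\prod_{\zeta'\ne\zeta}\frac{1-\zeta'}{\zeta-\zeta'},
\qquad \tau_1=q\mu_1x_*,\quad\tau_2=(1-q)\mu_2y_*\prod_{\zeta'}(-\zeta').
\end{equation}
The initial level $\cT_0$ is generated by $(x_*,y_*)=(\rho,\rho)$. The children of a node $u\in\cT_l$ are generated by $(x_*,y_*)=(\hat x_u,\hat y_u)$ and belong to $\cT_{l+1}$. The coefficient of the node $u'$ that corresponds to $\xi$ is
\begin{equation}\label{eq:eta}
\eta_{u'}=\ell_\xi\Delta_{u'}\quad\text{if }u'\in\cT_0,\qquad
\eta_{u'}=-\nu_u\,\ell_\xi\,\Delta_{u'}/\hat\Delta_u\quad\text{if $u'$ is a child of $u$.}
\end{equation}
For irrational $s$, a sum over $Z$ means $\lim_{R\to\infty}\sum_{|\xi|<R}$, and a sum over $\cT_l$ is the iterated sum over the successive generations, the last one innermost.

\medskip\noindent\textbf{Our contribution.} We prove that for all $s>0$, $q\in[0,1]$ and $\rho\in(0,1)$, and every state $(i,j)\in W_k$,
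\begin{equation}\label{eq:main}
\pi(i,j)=C\sum_{l=0}^\infty S_l(i,j),\qquad
S_l(i,j)=\sum_{u\in\cT_l\text{ of type }k}\bigl(\eta_ux_u^iy_u^j+\nu_u\hat x_u^i\hat y_u^j\bigr).
\end{equation}
Here $C$ is the normalization constant, and the levels decrease at least as fast as the powers of
\[
\kappa=\min\{s,\ 1/s,\ 1/(1+\rho)\}
\]
(Theorem~\ref{thm:main}). For rational $s$ the individual terms are absolutely summable as soon as $i\ge s_1$ or $j\ge s_2$, and this can fail in the remaining box (Theorem~\ref{thm:abs}). For irrational $s$, no absolutely convergent series with parameters tending to zero can replace \eqref{eq:main} (Theorem~\ref{thm:boundary}).

\begin{remark}[Comparison]
For integer $s$, the variables of \cite{SAKL} are $m=\min(i,\lfloor j/s\rfloor)$ and $n=\lfloor j/s\rfloor-i$. Their parameters are $\alpha=xy^s$, with $\beta=y^s$ for type~1 and $\beta=x$ for type~2. In these variables Theorem~\ref{thm:abs} gives absolute convergence whenever $m+|n|\ge1$, for all $s$, $q$ and $\rho$, and Theorem~\ref{thm:main} also covers $m=n=0$. For $s=1$ and $q=1/2$, the level $\cT_0$ consists of $(2+\rho,\rho^2/(2+\rho))$ and its mirror image, each with weight $1/2$. This is the first term of \cite{AWZ90}.
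\end{remark}

\section{Applying the compensation approach}\label{sec:applying}

\subsection{Outline}

We first define the compensation steps as linear operators, without reference to product forms (Sections~\ref{sec:initial}--\ref{sec:seam}). One round of compensation is then a compact operator that is triangular with respect to the rank, and its diagonal controls the convergence (Section~\ref{sec:conv}). Next we reduce the step on the seam to an interpolation problem, whose solution is \eqref{eq:ell-irr}--\eqref{eq:ell-rat} (Section~\ref{sec:construct}). The last two subsections treat absolute convergence and irrational $s$.

Several ingredients are borrowed. The alternating scheme is that of \cite{AWZ90,AWZ91,SAKL}. The free process and its exponential twist are used for shortest queue models in \cite{FM}. That the longest queue can grow only through one entrance state is noted for slope one in \cite{DFT}, where $\pi$ is also expressed through its values on the axes. Wiener--Hopf factorization for a walk with two step distributions goes back to Kemperman \cite{Ke}, and the contour integration in Appendix~\ref{app:irr} is the classical one for functions of sine type \cite{Le}.

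\subsection{Preliminary results}

Put $\gamma_1=\rho^{1+1/s}$ and $\omega(y)=yX_+(y)^{1/s}$, with the branch that is positive on $(0,1)$. The mirror images of $\gamma_1$ and of the number $\beta_1$ below are $\gamma_2$ and $\beta_2$.

\begin{lemma}\label{lem:roots}\leavevmode
\begin{enumerate}
\item The functions $X_\pm$ are analytic and non-zero in the unit disc, and $X_-$, $1/X_+$ and $1/(X_+-X_-)$ have non-negative Taylor coefficients. Moreover, $X_-(\rho)=\rho$.
\item There is a unique $\beta_1\in(0,\rho)$ with $\omega(\beta_1)=\gamma_1$, and $\beta_1<\gamma_1$. On a disc $|y|\le\beta'$ with $\beta'>\beta_1$, the function $\omega$ is univalent and $|y|<|X_+-X_-|$. If $|y|\le\rho$ and $|\omega(y)|\le\gamma_1$, then $|y|\le\beta_1$.
\item Let $0<|x_*|,|y_*|\le\rho$. Every $\xi\in Z_1$ has $x(\xi)=X_+(y(\xi))$ and $|y(\xi)|\le\beta_1$. The derivative of $Q_1(x(\xi),y(\xi))$ is bounded away from zero on $Z_1$. If $s$ is rational, then $Z_1$ has $s_2$ elements.
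\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|\Lambda-\mu_2y|>\lambda+\mu_1$, Rouch\'e's theorem shows that the unit circle separates the two roots. We have $X_+X_-=\lambda/\mu_1$ and
\[
X_-(y)=\sum_{n\ge0}\frac1{n+1}\binom{2n}n\frac{\lambda^{n+1}\mu_1^n}{(\Lambda-\mu_2y)^{2n+1}},\qquad
\frac1{X_+-X_-}=\sum_{n\ge0}\frac{X_-^n}{X_+^{n+1}} .
\]
Finally, $Q_1(\rho,\rho)=0$.

(ii) Implicit differentiation gives $y\omega'/\omega=1-y/(X_+-X_-)$, which is strictly decreasing on $(0,1)$. So $\omega$ is unimodal on $[0,\rho]$, with $\omega(0)=0$ and $\omega(\rho)>\rho>\gamma_1$. Hence $\beta_1$ is unique and $\omega'(\beta_1)>0$. Also $\beta_1<\gamma_1$, because $X_+>1$. By (i), $|y/(X_+-X_-)|<1$ on a disc of radius larger than $\beta_1$. There $\re(y\omega'/\omega)>0$, so $\omega$ is starlike and hence univalent. The last claim follows from $|\omega(y)|\ge\omega(|y|)$.

(iii) If $|x(\xi)|\ge1$, then $\re\xi<0$ and $|y(\xi)|<\rho$. So on $Z_1$ we have $x=X_+(y)$ and $|\omega(y)|=|y_*||x_*|^{1/s}\le\gamma_1$, and (ii) applies. The derivative equals $X_+-X_--y$. For rational $s$, apply Rouch\'e's theorem to the polynomial $\zeta^{s_2}Q_1$ on the circle where $|x|=1$. The term $\Lambda\zeta^{s_2}$ dominates there, and the constant term is non-zero.
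\end{proof}

It follows by induction that $0<|\hat x_u|,|\hat y_u|<\rho$ at every node. Also $\hat\Delta_u\ne0$, since $Q_k(y,y)=0$ only for $y\in\{\rho,1\}$.

\subsection{Initial solution}\label{sec:initial}

The \emph{free process} on $\Z^2$ has generator $-L$; its servers go on working when the queues are empty. Let $P=I-L/\Lambda$ and $\|f\|_*=\sum_w|f(w)|\rho^{-\lv w/2}$. In this norm $P$ has norm at most $2\sqrt{\lambda\mu}/\Lambda<1$. So $L$ has the inverse $G=\Lambda^{-1}\sum_{n\ge0}P^n$.

The kernel $\tilde G(z,w)=\rho^{\lv z-\lv w}G(z,w)$ is the Green function of the \emph{twisted process}, which has the same routing, arrival rate $\mu$, and service rates $\rho\mu_1$ and $\rho\mu_2$. In that process $\lv w$ is a simple random walk with upward rate $\mu$ and downward rate $\lambda$. Hence $\tilde G\le1/(\mu-\lambda)$.

The complement of $D_t$ is a box with corner $c_t=(\lfloor\mu_1t\rfloor,\lfloor\mu_2t\rfloor)$. In any other state of the box $\min((i+1)/\mu_1,(j+1)/\mu_2)\le t$, so an arrival stays in the box. Therefore
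\begin{equation}\label{eq:corner}
\text{the set $D_t$ can be entered only from $c_t$.}
\end{equation}
Let $\varphi(i,j)$ be equal to $X_+(\beta_1)^i\beta_1^j$ on $W_1$, to its mirror image on $W_2$, and to $\rho^{i+j}$ on $W_0$. By the definition of $\beta_1$,
\begin{equation}\label{eq:phi}
\varphi(w)=\rho^{\lv w}(\beta_1/\rho)^{\mu_2\delta(w)},\qquad w\in W_1 .
\end{equation}
In particular, $\|\varphi\ind_D\|_*<\infty$ and $\sum_{\lv w=n}\varphi(w)\le M\rho^n$.

\begin{lemma}[Initial solution]\label{lem:initial}\leavevmode
\begin{enumerate}
\item The number $h(w)=\rho^{\lv z}G(z,w)>0$ is the same for all $z$ with $t(z)<t(w)$. The function $p_0=\rho(\mu-\lambda)h$ satisfies $p_0L=0$ and $\sum_{\lv w=n}p_0(w)=\rho^{n+1}$ for $n\ge1$.
\item We have $\rho^{\lv z}G(z,w)\le M\varphi(w)$ for all $z\in\Gamma$ and $w\in\Z^2$. In particular, $p_0\le M\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
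(i) The twisted process is irreducible and leaves every box. By \eqref{eq:corner}, $\tilde G(z,w)=\tilde G(c_t,w)$ whenever $t(z)\le t<t(w)$. This proves the first claim. Choosing $z$ of sufficiently low rank gives $hL=0$. Choosing $z=0$ gives the last claim, since the twisted process spends expected time $1/(\mu-\lambda)$ on $\{\lv w=n\}$.

(ii) For $w\in\Gamma$ this follows from $\tilde G\le1/(\mu-\lambda)$ and \eqref{eq:phi}. Let $G_n(z,\cdot)$ be the partial sums of $G(z,\cdot)$. Off $\Gamma$ we have $G_{n+1}=G_nP$ and $\varphi=\varphi P$. So the bound holds for all $G_n$ by induction. Finally, $\Gamma$ contains points of arbitrarily low rank.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Suppose that $fL=0$ on $D_t$ and $\|f\ind_{D_t}\|_*<\infty$. Then $f=cp_0$ on $D_t\cup\{c_t\}$, where $c=\lim_{n\to\infty}\rho^{-n-1}\sum_{\lv w=n}f(w)$.
\end{lemma}

\begin{proof}
Let $g=f\ind_{D_t\cup\{c_t\}}$. By \eqref{eq:corner}, $gL=0$ on $D_t$. For $w\in D_t$ we obtain
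\[
g(w)=((gL)G)(w)=h(w)\sum_{z\notin D_t}(gL)(z)\rho^{-\lv z}.
\]
So $f=cp_0$ on $D_t$, and Lemma~\ref{lem:initial}(i) identifies $c$. The equation at a state of $D_t$ that can be entered from $c_t$ then gives $f(c_t)=cp_0(c_t)$.
\end{proof}

\subsection{Compensation on the axes}

Fix $r$ with $\max(\gamma_1,\gamma_2)<r<\rho$, and put $\bar\rho=\max\{r,X_-(r),Y_-(r)\}<\rho$. Let $\cE$ be the Banach space of functions $d:E\to\C$ with norm $\|d\|=\sup_z|d(z)|r^{-\lv z}$. By Lemma~\ref{lem:initial}(ii), $d_0=Bp_0$ belongs to $\cE$.

Let $T$ be the shift in $j$. For $F(y)=\sum F_ny^n$ analytic in the unit disc, put $F(T)g(j)=\sum F_ng(j+n)$. This calculus is multiplicative, and $F(T)$ multiplies the sequence $y^j$ by $F(y)$. For $d\in\cE$, define $\cA d$ on $D\cap W_1$ by
\[
\cA d(i,\cdot)=-\frac{X_-^{\,i}}{\mu_1(X_+-1)}(T)\,d(-1,\cdot),
\]
on $D\cap W_2$ by the mirror image, and as zero elsewhere.

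\begin{lemma}[Axis compensation]\label{lem:axis}
We have $B\cA d=-d$, and $(\cA d)L=0$ on $D\setminus\Gamma$. Moreover, $|\cA d(i,j)|\le M\|d\|\bar\rho^{\,i+j}$ for $i,j\ge-1$.
\end{lemma}

\begin{proof}
Use $\lambda/X_--\mu_1=\mu_1(X_+-1)$ and $Q_1(X_-(y),y)=0$. The bound follows from the non-negativity of the coefficients of $X_-$.
\end{proof}

\subsection{Compensation on the seam}\label{sec:seam}

The error $g=((\cA d)L)\ind_D$ is supported on $\Gamma\cap D\subset\N^2$. Removing it with $G$ would add a multiple of the initial solution, so we subtract that multiple. Define
\[
G^\circ(z,w)=G(z,w)-\rho^{-\lv z}h(w),\qquad \cS d=-gG^\circ,\qquad \cK d=B\cS d .
\]

\begin{lemma}[Seam compensation]\label{lem:seam}
We have $(\cA d+\cS d)L=0$ on $D$, and $(\cS d)L=0$ off $\Gamma$. Moreover,
\begin{equation}\label{eq:Sbound}
|\cS d(w)|\le M\|d\|\,\varphi(w)\,(\bar\rho/\rho)^{\mu t(w)}\le M\|d\|\,\bar\rho^{\lv w},\qquad t(w)\ge0 .
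\end{equation}
The operator $\cK$ is compact on $\cE$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:initial}, $G^\circ L=I$, $G^\circ(z,w)=0$ if $t(z)<t(w)$, and $|G^\circ(z,w)|\le M\rho^{-\lv z}\varphi(w)$ for $z\in\Gamma$. Also $|g(z)|\le M\|d\|\bar\rho^{\lv z}$. On $\Gamma$ we have $\lv z=\mu t(z)+O(1)$, and there are at most two points with a given $\lv z$. Summing over $z$ gives the first inequality. The second follows from $\mu t(w)\ge\lv w$. In particular,
\begin{equation}\label{eq:smooth}
|\cK d(-1,j)|\le M\|d\|\beta_1^j,\qquad|\cK d(i,-1)|\le M\|d\|\beta_2^i .
\end{equation}
Since $\beta_1,\beta_2<r$, the operator is compact.
\end{proof}

\subsection{Convergence of the procedure}\label{sec:conv}

Let $K(z,w)=(\cK\ind_{\{z\}})(w)$, and let $a_j$ be the largest integer smaller than $j/s$. Thus $(a_j,j)$ is the last point of $W_1$ in row $j$. Put $x_\pm=X_\pm(0)$ and
\[
\theta_1=\frac{x_-}{x_+},\qquad R_1=\frac{1-x_-}{x_+-1}=\frac{(1-x_-)^2}{s},\qquad \kappa_{(-1,j)}=R_1\theta_1^{a_j}.
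\]
The mirror images are $y_\pm$, $\theta_2$, $R_2$ and $\kappa_{(i,-1)}$. The set $E$ has at most two points of any given rank.

\begin{lemma}\label{lem:diag}
If $d$ vanishes on $D_t$, then so does $\cK d$. There are positive weights $m(z)$ such that
\begin{equation}\label{eq:diag}
\sum_{w\in E:\ t(w)=t(z)}|K(z,w)|\,m(w)=\kappa_z\,m(z),\qquad z\in E .
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ vanish on $D_t$, where $t\ge0$, and put $f=\cA d+\cS d$. On $D_t$ we have $\cA d=0$. By \eqref{eq:Sbound} and Lemma~\ref{lem:unique}, $f=0$ on $D_t\cup\{c_t\}$. This proves the first claim.

Suppose that $j=\mu_2t$ is a positive integer. In row $j$ we have $\cA d(i,j)=\nu_1x_-^i$ for $i\le a_j$. In the same row, $\cS d$ satisfies the second-order recurrence with roots $x_\pm$, since it vanishes in the next row. It is bounded as $i\to-\infty$, so $\cS d(i,j)=\eta_1x_+^i$ for $i\le a_j$. Here
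\begin{equation}\label{eq:row}
d(-1,j)=-\mu_1(x_+-1)\nu_1,\qquad \cK d(-1,j)=-\mu_1(1-x_-)\eta_1 .
\end{equation}
If $\mu_1t$ is not an integer, then $c_t=(a_j,j)$, and $f(c_t)=0$ gives $\eta_1=-\theta_1^{a_j}\nu_1$. So $K(z,z)=-\kappa_z$ for $z=(-1,j)$, which is the only point of $E$ of rank $t$. The case of two points of rank $t$ is treated in Appendix~\ref{app:tie}.
\end{proof}

\begin{proposition}\label{prop:radius}
The spectral radius of $\cK$ is smaller than $\kappa$.
\end{proposition}

\begin{proof}
As $\cK$ is compact, it suffices to consider an eigenvector $d$ with an eigenvalue $\vartheta\ne0$. By Lemma~\ref{lem:diag}, $\vartheta d\ind_{D_t}=(\cK(d\ind_{D_t}))\ind_{D_t}$. By \eqref{eq:smooth}, the norm of the right-hand side is at most $o(1)\|d\ind_{D_t}\|$ as $t\to\infty$. So $d$ has finite support. At the highest rank of that support, \eqref{eq:diag} gives $|\vartheta|\le\max_z\kappa_z$.

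It remains to show that $\kappa_z<\kappa$. Put $x=x_-$, $a=a_1$ and $\sigma=1/s$, so that $\sigma\le a+1$. Since $\theta_1<x$, we have $\kappa_{(-1,j)}\le\sigma(1-x)^2x^a$, which is less than $\sigma$. The inequality of arithmetic and geometric means gives $(a+1)(1-x)x^{a/2}\le1-x^{a+1}<1$. Hence
\[
\sigma(1-x)^2x^a\le\frac{(a+1)^2(1-x)^2x^a}{\sigma}<\frac1\sigma,\qquad
\sigma(1-x)^2x^a<1-x<\frac1{1+\rho},
\]
where the last step uses $x>\lambda/\Lambda$.
\end{proof}

\subsection{Constructing the equilibrium distribution}\label{sec:construct}

We now compute the compensation terms. Let $0<|x_*|,|y_*|\le\rho$, and put
\[
\Sigma_k(w)=\sum_{\xi\in Z_k}\ell_\xi\,x(\xi)^iy(\xi)^j=x_*^iy_*^j\sum_{\xi\in Z_k}\ell_\xi e^{\xi\delta(w)},\qquad
\Theta(w)=x_*^iy_*^j-\Sigma_1(w)-\Sigma_2(w).
\]
For rational $s$ we assume for the moment that $\tau_1+\tau_2\ne0$. Constants may now depend on $(x_*,y_*)$.

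\begin{lemma}[Interpolation]\label{lem:interp}\leavevmode
\begin{enumerate}
\item The sum $\Sigma_1(w)$ converges for $\delta(w)>-1/\mu_1$, with partial sums bounded by $M(|y_*||x_*|^{1/s})^j$. The mirror image holds for $\Sigma_2$ and $\delta(w)<1/\mu_2$.
\item We have $\Theta(w)=0$ for $-1/\mu_1<\delta(w)<1/\mu_2$.
\item If $s$ is rational, then $q\mu_1\Theta(w+e_1)=(1-q)\mu_2\Theta(w+e_2)$ for $w\in W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Irrational $s$ is treated in Appendix~\ref{app:irr}. Let $s$ be rational. Then (i) holds because the sum is finite and $|x(\xi)|>1$ on $Z_1$. Put $\Pi(\zeta)=\prod_{\zeta'}(\zeta-\zeta')$ and $n=s_1j-s_2i$. By \eqref{eq:ell-rat}, $x_*^{-i}y_*^{-j}\Theta(w)$ is the sum of the residues of
\[
\frac{\Pi(1)}{\tau_1+\tau_2}\cdot\frac{(\tau_1\zeta+\tau_2)\,\zeta^{n+s_2-1}}{(\zeta-1)\Pi(\zeta)}
\]
at $1$ and at the zeros of $\Pi$. For $-s_2<n<s_1$ there is no residue at $0$ or $\infty$, which proves (ii). For $n=-s_2$ and $n=s_1$, the residues at $0$ and $\infty$ show that the sum equals $\Pi(1)/(\tau_1+\tau_2)$ times $(1-q)\mu_2y_*$ and $q\mu_1x_*$, respectively. This proves (iii).
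\end{proof}

For a node $u$ of type $k$, let $d_u=B(\eta_ux_u^iy_u^j\ind_{W_k})$. For type~1 this means that $d_u(-1,j)=-\mu_1(1-\hat x_u)\eta_uy_u^j$ and $d_u(i,-1)=0$. By \eqref{eq:reflect},
\begin{equation}\label{eq:Adu}
\cA d_u=\nu_u\hat x_u^i\hat y_u^j\,\ind_{D\cap W_k}.
\end{equation}

\begin{lemma}\label{lem:branch}
For rational $s$, the denominator $\tau_1+\tau_2$ never vanishes in the tree. For all $s$, on $D\cap W_k$,
\[
p_0(i,j)=\sum_{u'\in\cT_0\text{ of type }k}\eta_{u'}x_{u'}^iy_{u'}^j,\qquad
\cS d_u(i,j)=\sum_{\text{children $u'$ of $u$ of type }k}\eta_{u'}x_{u'}^iy_{u'}^j .
\]
Moreover, $d_0=\sum_{u'\in\cT_0}d_{u'}$ and $\cK d_u=\sum_{\text{children }u'}d_{u'}$, with convergence in $\cE$.
\end{lemma}

\begin{proof}
For any function $\psi$ on $\Z^2$, put $f(w)=\psi(w+e_2)-\psi(w+e_1)$. Comparing terms shows that
\begin{equation}\label{eq:dual}
(fL)(w)=J(w+e_2)-J(w+e_1),\qquad
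J=\begin{cases}\psi L_k&\text{on }W_k,\ k=1,2,\\ q\,\psi L_1+(1-q)\,\psi L_2&\text{on }W_0.\end{cases}
\end{equation}
Let $(x_*,y_*)$ be $(\rho,\rho)$ or the reflected pair of a node $u$ of type~1, and take
\[
\psi=x_*^iy_*^j-\Sigma_1\quad\text{on }\{\delta>-1/\mu_1\},\qquad \psi=\Sigma_2\quad\text{on }\{\delta<1/\mu_2\}.
\]
(For type~2, subtract $x_*^iy_*^j$ from both expressions.) The two definitions agree on their overlap, by Lemma~\ref{lem:interp}(ii). All product forms in the first are annihilated by $L_1$, and all those in the second by $L_2$. So $J=0$ on $W_1\cup W_2$. For rational $s$ and $w\in W_0$,
\[
(\psi L_1)(w)=\mu_1\Theta(w+e_1),\qquad(\psi L_2)(w)=-\mu_2\Theta(w+e_2),
\]
so $J(w)=0$ by Lemma~\ref{lem:interp}(iii). For irrational $s$ we have $W_0=\{0\}$. In both cases \eqref{eq:dual} gives $fL=0$ on $D$. On $W_k$,
\begin{equation}\label{eq:f}
f(i,j)=(y_*-x_*)x_*^iy_*^j\ind_{W_1}+\sum_{\xi\in Z_k}\ell_\xi\Delta_{u'}x_{u'}^iy_{u'}^j,
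\end{equation}
where $u'$ is the node that corresponds to $\xi$. On $W_0$ we have $f=O(|x_*^iy_*^j|)$.

If $(x_*,y_*)=(\rho,\rho)$, the first term of \eqref{eq:f} vanishes, and $\|f\ind_D\|_*<\infty$ by Lemma~\ref{lem:interp}(i). The sum of $f$ over $\{\lv w=n\}$ telescopes to $\rho^{n+1}$. By Lemma~\ref{lem:unique}, $f=p_0$ on $D$.

Otherwise $|x_*|,|y_*|<\rho$. Consider $f'=-(\nu_u/\hat\Delta_u)f-\cA d_u-\cS d_u$, which satisfies $f'L=0$ on $D$. On $D$, the term \eqref{eq:Adu} cancels the first term of \eqref{eq:f}. By Lemma~\ref{lem:interp}(i) and \eqref{eq:Sbound}, $\|f'\ind_D\|_*<\infty$ and $\sum_{\lv w=n}f'(w)=o(\rho^n)$. So $f'=0$ on $D$, which is the formula for $\cS d_u$.

Now apply $B$. The partial sums of $\sum d_{u'}$ converge pointwise and are bounded by $M\max(\gamma_1,\gamma_2)^{\lv z}$. By the choice of $r$, they converge in $\cE$.

Finally, suppose that $\tau_1+\tau_2=0$. Omit this denominator from \eqref{eq:ell-rat}, and omit the term $x_*^iy_*^j$ from $\Theta$ and $\psi$. The residue computation remains valid. We obtain an $f$ with $fL=0$ on $D$ and $\|f\ind_D\|_*<\infty$, whose sums over $\{\lv w=n\}$ telescope to zero. So $f=0$ on $D$. But on $W_1$ this $f$ is a combination of distinct product forms. Their coefficients are non-zero, because $\tau_1\zeta+\tau_2=\tau_1(\zeta-1)$ and $(\tau_1,\tau_2)\ne(0,0)$. This is a contradiction.
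\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $s>0$ be real, $q\in[0,1]$ and $\rho\in(0,1)$. There are constants $C>0$ and $M$ such that for every state $(i,j)\in W_1\cup W_2$ the sums $S_l(i,j)$ of \eqref{eq:main} exist, and
\[
\pi(i,j)=C\sum_{l=0}^\infty S_l(i,j),\qquad|S_l(i,j)|\le M\kappa^l\rho^{\,i+j}.
\]
The states in $W_0$ are given by \eqref{eq:line}. Furthermore, $\pi(w)=Cp_0(w)+O(\bar\rho^{\lv w})$ on $\N^2$, and $\sum_{i+j=n}\pi(i,j)\sim C\rho^{n+1}$.
\end{theorem}

\begin{proof}
Put $d_l=\cK^ld_0$. By Proposition~\ref{prop:radius}, $\|d_l\|\le M\kappa^l$. So $d=\sum_ld_l$ converges, and $d=d_0+\cK d$. Define
\begin{equation}\label{eq:solution}
f=p_0+\cA d+\cS d .
\end{equation}
Then $fL=0$ on $D$ and $Bf=d_0-d+\cK d=0$. On $\N^2$ we have $f=p_0+O(\bar\rho^{\lv w})$. By Lemma~\ref{lem:foster}, $f$ is a multiple of $\pi$. The sum of $p_0$ over $\{\lv w=n\}$ is $\rho^{n+1}$, and by \eqref{eq:phi} the points outside $\N^2$ contribute $o(\rho^n)$. So the multiple is positive, and the last two statements follow.

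By Lemma~\ref{lem:branch} and induction on $l$, every continuous linear functional $F$ on $\cE$ satisfies $F(d_l)=\sum_{u\in\cT_l}F(d_u)$, as an iterated sum. Apply this to the evaluations of $\cA$ and $\cS$ at a state. With \eqref{eq:Adu} and Lemma~\ref{lem:branch} we obtain
\[
S_0=p_0+\cA d_0,\qquad S_l=\cS d_{l-1}+\cA d_l\quad(l\ge1).
\]
These terms sum to \eqref{eq:solution}, and Lemmas~\ref{lem:axis} and~\ref{lem:seam} give the bound.
\end{proof}

\subsection{Absolute convergence}

Theorem~\ref{thm:main} sums the tree level by level. For rational $s$ the order is irrelevant outside a box.

\begin{theorem}\label{thm:abs}\leavevmode
\begin{enumerate}
\item Let $s=s_2/s_1$. The terms $\eta_ux_u^iy_u^j$ and $\nu_u\hat x_u^i\hat y_u^j$ of \eqref{eq:main} are absolutely summable, jointly over all nodes and all states with $i\ge s_1$ or $j\ge s_2$.
\item If $s\ge2$ is an integer, $q<1$ and $\rho$ is sufficiently small, then these terms are not absolutely summable in state $(0,1)$.
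\end{enumerate}
\end{theorem}

\begin{proof}
(i) From a node to its children, $|x_u^{s_1}y_u^{s_2}|$ decreases by at least a factor $\rho$. So the parameters $y_u$ of type~1 and $x_u$ of type~2 tend to zero uniformly as $l\to\infty$. Let $z_1=(-1,s_2)$ and $z_2=(s_1,-1)$, which have the same rank. Give a node of type $k$ the \emph{mass} $|d_u(z_k)|\,m(z_k)$.

Let $u$ be of type~1 with $\eta_u\neq0$, and write $y=y_u$ and $d_u(-1,j)=cy^j$. We let $y\to0$. For fixed $w\in E$, Lemma~\ref{lem:diag} and the boundedness of $\cK$ give
\begin{equation}\label{eq:lead}
c^{-1}\cK d_u(w)=y^{\mu_2t(w)}K((-1,\mu_2t(w)),w)+o(|y|^{\mu_2t(w)}),
\end{equation}
where the first term is absent if $\mu_2t(w)$ is not an integer.

Let $u_1,\dots,u_{s_2}$ be the children of type~1, with parameters $y_n$, and put $C_n=d_{u_n}(z_1)/d_u(z_1)$. The numbers $\omega(y_n)$ are the distinct $s_2$-th roots of $X_-(y)^{s_1}y^{s_2}$. After relabeling, $y_n/y\to\theta_1^{1/s}e^{2\pi\ii n/s_2}$. With $K_j=K((-1,j),(-1,j))$, equation \eqref{eq:lead} gives
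\[
\sum_nC_n(y_n/y)^{j-s_2}=K_j+o(1),\qquad j=1,\dots,s_2 .
\]
By discrete Fourier inversion the $C_n$ converge, and
\begin{equation}\label{eq:Cn}
|K_{s_2}|\le\lim\sum_n|C_n|\le\sum_{j=1}^{s_2}\theta_1^{s_1-j/s}|K_j|\le(s_2-1)\kappa_{z_1}+|K_{s_2}| .
\end{equation}
In the last step we used $|K_j|\le R_1\theta_1^{a_j}$, $a_j\ge j/s-1$ and $\kappa_{z_1}=R_1\theta_1^{s_1-1}$.

Let $u'_1,\dots,u'_{s_1}$ be the children of type~2, with parameters $x_n$, and put $C'_n=d_{u'_n}(z_2)/d_u(z_1)$. Then $|x_n|^{s_1}$ is of exact order $|y|^{s_2}$, and the ratios $x_n/x_1$ tend to the distinct $s_1$-th roots of unity. By \eqref{eq:lead}, $\sum_nC'_n(x_n/x_1)^{i-s_1}$ tends to $0$ for $1\le i<s_1$, and to $K(z_1,z_2)$ for $i=s_1$. So $\sum_n|C_n'|\to|K(z_1,z_2)|$.

By \eqref{eq:diag} and \eqref{eq:Cn}, the total mass of the children divided by the mass of $u$ has a limit that is at most
\[
s_2\kappa_{z_1}=s_1(1-x_-)^2\theta_1^{s_1-1}\le(1-x_-)(1-x_-^{s_1})<1/(1+\rho).
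\]
The same bound holds for type~2. Hence the total mass of the tree is finite. For a node of type~1, both $\eta_u$ and $\nu_u$ are $O(|c|)$, and
\[
\sum_{j\ge s_2}\ \sum_{0\le i<j/s}\bigl(|x_u|^i+|\hat x_u|^i\bigr)|y_u|^j\le\sum_{j\ge s_2}2(1+j/s)|\omega(y_u)|^j\le M|y_u|^{s_2}
\]
uniformly in $u$. So its contribution is at most a constant times its mass.

(ii) Every branching has $s\ge2$ nodes of type~1, and by \eqref{eq:ell-rat} at most one of them has weight zero. So every level contains a node of type~1 with $\eta_u\ne0$. For such nodes, by \eqref{eq:Cn},
\[
\lim_{y\to0}\sum_n\frac{|d_{u_n}(-1,1)|}{|d_u(-1,1)|}=\theta_1^{1/s-1}\lim\sum_n|C_n|\ge\theta_1^{1/s-1}|K_s| .
\]
As $\rho\to0$ we have $\theta_1\to0$, while $|K_s|\to(1-q)/s$ by \eqref{eq:block}. So the right-hand side exceeds $1$ for small $\rho$, and then $\sum_u|\eta_uy_u|=\infty$.
\end{proof}

\subsection{Irrational service rates}

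We show that infinite branching is a property of $\pi$ and not of the method. A \emph{right limit} of a bounded sequence $(b_n)$ is a two-sided sequence $(\lim_kb_{n_k+j})_{j\in\Z}$ with $n_k\to\infty$. We use the following criterion, whose underlying principle is due to Agmon.

\begin{theorem}[Breuer and Simon {\cite[Theorem~2.3]{BS}}]\label{thm:BS}
If a bounded sequence $(b_n)$ has two right limits that agree for all $j\ge1$ and differ at $j=0$, then the unit circle is a natural boundary of $\sum b_nz^n$.
\end{theorem}

\begin{theorem}\label{thm:boundary}
Let $\Phi(y)=\sum_{j\ge0}\pi(0,j)y^{-j-1}$. If $s$ is rational, then $\Phi$ is meromorphic in $\C\setminus\{0\}$. If $s$ is irrational, then $\Phi$ extends analytically to the exterior of the Jordan domain
\[
\Omega=\{y:|y|\le\beta_1,\ |\omega(y)|\le\gamma_1\},
\]
and $\partial\Omega$ is its natural boundary. Consequently, there is a representation $\pi(0,j)=\sum_nb_ny_n^j$, absolutely convergent for all large $j$ and with $y_n\to0$, if and only if $s$ is rational.
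\end{theorem}

\begin{proof}
Such a representation makes $\Phi$ meromorphic in $\C\setminus\{0\}$, and for rational $s$ it is provided by Theorem~\ref{thm:abs}(i). Let $s$ be irrational. We proceed in three steps.

(a) \emph{A bounded sequence.} By \eqref{eq:solution}, \eqref{eq:Sbound} and \eqref{eq:smooth}, $\pi(0,j)=O(\beta_1^j)$. Put $A_+=(X_+-1)/(X_+-X_-)$ and $A_-=1-A_+$. On $W_1\cap\N^2$,
\[
\pi(i,\cdot)=(A_+X_+^i+A_-X_-^i)(T)\,\pi(0,\cdot).
\]
Indeed, this holds for $i=0$, and for $i=-1$ if we set $\pi(-1,j)=\mu_1\pi(0,j)/\lambda$. The equilibrium equations then give it by induction on $i$. The part with $X_-$ is $O(\bar\rho^{\,i+j})$. So $\pi_+(i,\cdot)=(A_+X_+^i)(T)\pi(0,\cdot)$ satisfies $\pi_+=Cp_0+O(\bar\rho^{\,i+j})$ on $W_1\cap\N^2$. Define
\[
g(j)=\bigl[(A_+X_+^{j/s})(T)\pi(0,\cdot)\bigr](j)=\bigl[X_+^{j/s-i}(T)\pi_+(i,\cdot)\bigr](j),
\]
where $i$ is arbitrary. Taking $i=a_j$ shows that $\gamma_1^{-j}g(j)$ is bounded.

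(b) \emph{Two right limits.} The only tie in $\Z^2$ is at $z=(-1,-1)$. Let $p_0^{(q)}$ and $G^{(q)}$ denote the objects with tie probability $q$, and choose $v_n\in\N^2$ tending to infinity with $\delta(v_n)\downarrow0$. For each $w$ and all large $n$, $\chi(v_n+w)$ equals the value of $\chi(w)$ with $q=1$. Dominated convergence in the series for $G(v_n+w-(1,1),v_n+w)$ gives $\rho^{-\lv{v_n}}p_0(v_n+w)\to p_0^{(1)}(w)$. If $\delta(v_n)\uparrow0$, the limit is $p_0^{(0)}(w)$. By (a) and dominated convergence, $\gamma_1^{-j}g(j)$ has the right limits
\[
C\gamma_1^{-j}\bigl[X_+^{j/s-a_j}(T)\,p_0^{(q)}(a_j,\cdot)\bigr](j),\qquad j\in\Z,\quad q=0,1 .
\]
The resolvent identity reads
\[
G^{(0)}(z,w)-G^{(1)}(z,w)=\lambda G^{(0)}(z,z)\bigl[G^{(1)}(-e_1,w)-G^{(1)}(-e_2,w)\bigr].
\]
By Lemma~\ref{lem:initial}(i), the bracket vanishes for $w\in D$. It is positive for $w=-e_1$, because the twisted process started at $-e_2$ may never visit $-e_1$. So $p_0^{(0)}$ and $p_0^{(1)}$ agree on $D$ and differ at $(a_0,0)=(-1,0)$. The two right limits therefore agree for $j\ge1$ and differ at $j=0$. By Theorem~\ref{thm:BS}, the circle $|\zeta|=\gamma_1$ is a natural boundary of $\Psi(\zeta)=\sum_{j\ge0}g(j)\zeta^{-j-1}$.

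(c) \emph{Change of variable.} Take $\beta'<\rho$ as in Lemma~\ref{lem:roots}(ii). For $\beta_1<r'\le\beta'$ we have $g(j)=\frac1{2\pi\ii}\oint_{|y|=r'}\omega^jA_+\Phi\,dy$. Hence
\[
\Psi(\zeta)=\frac1{2\pi\ii}\oint_{|y|=r'}\frac{A_+(y)\Phi(y)}{\zeta-\omega(y)}\,dy
\]
for $\zeta$ outside the image of the contour. Take $\zeta=\omega(y_1)$ with $r'<|y_1|<\beta'$, and move the contour to $|y|=\beta'$. This shows that $\Psi(\omega(y_1))-A_+(y_1)\Phi(y_1)/\omega'(y_1)$ extends analytically to $|y_1|<\beta'$. There $A_+$ and $\omega'$ do not vanish, and $\omega$ maps $\Omega$ conformally onto $\{|\zeta|\le\gamma_1\}$. So $\Phi$ extends to the exterior of $\Omega$ and is singular at every point of $\partial\Omega$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The equilibrium distribution of the two-server SED system is a tree of product forms for every ratio of service rates. The coefficients are explicit, and the levels converge geometrically in all states. The arithmetic of $s$ decides the shape of the tree: it has $s_1+s_2$ branches per node for $s=s_2/s_1$, and infinitely many otherwise.

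The constant $C$ is determined by normalization; we have no closed form for it. Two extensions seem natural. One is routing with weights that differ from the service rates, where the bound $\kappa_z<1$ can fail near the origin. The other is a system with more servers, where \eqref{eq:corner} still holds but the axes are replaced by faces of higher dimension.

\appendix

\section{Proof of Lemma~\ref{lem:interp} for irrational $s$}\label{app:irr}

Write $Q_k(\xi)$ for $Q_k(x(\xi),y(\xi))$. Put $\sigma_1=\mu_1\log|x_*|<0$ and $\sigma_2=-\mu_2\log|y_*|>0$. Then $Z_1$ is the set of zeros of $Q_1$ in $\re\xi<\sigma_1$, and $Z_2$ is the set of zeros of $Q_2$ in $\re\xi>\sigma_2$.

\medskip\noindent(a) \emph{An entire function with zero set $Z$.} On the line $\re\xi=\sigma_1$ we have $|\lambda/x|+|\mu_1x|+|\mu_2y|<\Lambda$. Expanding the logarithm gives $\log(Q_1/\Lambda)=\sum_ab_ae^{a\xi}$, with countably many real frequencies $a$ and absolute convergence in a strip around the line. The formulas
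\[
F_1=\exp\sum_{a<0}b_ae^{a\xi}\quad(\re\xi\ge\sigma_1),\qquad
F_1=\frac{Q_1}\Lambda\exp\Bigl(-\sum_{a\ge0}b_ae^{a\xi}\Bigr)\quad(\re\xi\le\sigma_1)
\]
define an entire function with simple zeros at $Z_1$ and no others. The exponential factors are bounded above and below. Uniformly in the imaginary part, $F_1\to1$ as $\re\xi\to+\infty$, and $F_1e^{\xi/\mu_1}$ tends to a non-zero constant as $\re\xi\to-\infty$. Let $F_2$ be the mirror image, in which $\xi$ is replaced by $-\xi$, and put $\Pi=F_1F_2/(F_1F_2)(0)$. On $\sigma_1\le\re\xi\le\sigma_2$, the function $1/\Pi$ is an absolutely convergent series $\sum_ag_ae^{a\xi}$.

By Lemma~\ref{lem:roots}(iii), $Z_1$ lies in a vertical strip and $|Q_1'|$ is bounded below on $Z_1$. As $Q_1''$ is bounded in vertical strips, the points of $Z_1$ are uniformly separated. For each $\epsilon>0$, $|Q_1|$ is bounded below on the points of $\re\xi\le\sigma_1$ at distance at least $\epsilon$ from $Z_1$. Indeed, $|Q_1|\to\infty$ as $\re\xi\to-\infty$. For bounded real parts, apply Hurwitz's theorem to a convergent sequence of vertical translates of $Q_1$; the limit has no zeros on $\re\xi=\sigma_1$. Consequently,
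\begin{equation}\label{eq:sine}
M_\epsilon^{-1}\le\frac{|\Pi(\xi)|}{\max(|e^{-\xi/\mu_1}|,|e^{\xi/\mu_2}|)}\le M,
\end{equation}
with the upper bound everywhere and the lower bound at distance at least $\epsilon$ from $Z$.

The annuli $n\le|\xi|\le n+1$ contain a bounded number of points of $Z$. So for small $\epsilon$ there are $R_n\in[n,n+1]$ such that the circles $|\xi|=R_n$ stay at distance $\epsilon$ from $Z$. Also $|\Pi'|$ is bounded below on $Z$, by \eqref{eq:sine} and the minimum principle.

\medskip\noindent(b) \emph{The weights.} By Cauchy's estimates, $\Pi'/\Pi$ is bounded on these circles and tends to $1/\mu_2$ and $-1/\mu_1$ as $\re\xi\to+\infty$ and $-\infty$. Integrating $(\Pi'/\Pi)(\xi')/(\xi'-\xi)$ over the circles gives, locally uniformly off $Z$,
\[
\frac{\Pi'(\xi)}{\Pi(\xi)}=\frac12\Bigl(\frac1{\mu_2}-\frac1{\mu_1}\Bigr)+\lim_{R\to\infty}\sum_{\xi'\in Z,\ |\xi'|<R}\frac1{\xi-\xi'} .
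\]
Hence $\Pi(\xi)=e^{(1/\mu_2-1/\mu_1)\xi/2}\lim_R\prod_{|\xi'|<R}(1-\xi/\xi')$. By \eqref{eq:sine}, $Z$ is infinite. It also follows that the limit in \eqref{eq:ell-irr} exists and that
\[
\ell_\xi=-\frac1{\xi\,\Pi'(\xi)}=O(1/|\xi|).
\]
So it suffices to consider partial sums with $R=R_n$.

\medskip\noindent(c) \emph{The expansions.} The function $e^{\xi\delta}/(\xi\Pi(\xi))$ has residue $1$ at $0$ and residue $-\ell_\xi e^{\xi\delta}$ at $\xi\in Z$. If $-1/\mu_1<\delta<1/\mu_2$, its integral over $|\xi|=R_n$ tends to zero, by \eqref{eq:sine} and dominated convergence in the angle. This gives $\sum_Z\ell_\xi e^{\xi\delta}=1$, which is (ii).

For (i), let $\delta>-1/\mu_1$ and integrate around $\{|\xi|<R_n,\ \re\xi<\sigma_1\}$. By \eqref{eq:sine}, the integral over the arc is bounded by $Me^{\sigma_1\delta}$ and tends to zero. The integral over the chord has the form
\[
\ii e^{\sigma_1\delta}\sum_ag_ae^{a\sigma_1}\int_{-H}^{H}\frac{e^{\ii(a+\delta)\tau}}{\sigma_1+\ii\tau}\,d\tau .
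\]
The integrals are bounded uniformly in $a+\delta$ and $H$, and each converges as $H\to\infty$. So $\sum_{Z_1}\ell_\xi e^{\xi\delta}$ converges, with partial sums bounded by $Me^{\sigma_1\delta}$. Finally, $|x_*^iy_*^j|e^{\sigma_1\delta(w)}=(|y_*||x_*|^{1/s})^j$. \qed

\section{Proof of Lemma~\ref{lem:diag} at a tie}\label{app:tie}

Suppose that $\mu_1t=a+1$ and $\mu_2t=b+1$ are positive integers. The points of $E$ of rank $t$ are $(-1,b+1)$ and $(a+1,-1)$. Let $\kappa_1=R_1\theta_1^a$ and $\kappa_2=R_2\theta_2^b$ be their values of $\kappa_z$. Put
\[
U_1(n)=\nu_1x_-^n+\eta_1x_+^n,\qquad U_2(n)=\nu_2y_-^n+\eta_2y_+^n .
\]
As shown in Section~\ref{sec:conv}, $f(n,b+1)=U_1(n)$ for $n\le a$, and $f(a+1,n)=U_2(n)$ for $n\le b$. Also $f$ vanishes on $D_t$ and at $c_t=(a+1,b+1)$. The equation $fL=0$ at $(a,b+1)$, $(a+1,b)$ and $(a+1,b+1)$ gives
\[
\mu_1U_1(a+1)=(1-q)\lambda f(a,b),\qquad\mu_2U_2(b+1)=q\lambda f(a,b),\qquad U_1(a)+U_2(b)=0 .
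\]
Put $N_1=\mu_1(x_+-x_-)x_-^{a+1}\nu_1$, and let $N_2$ be its mirror image. Since $\lambda=\mu_1x_+x_-$, we have $\lambda U_1(a)=N_1+\mu_1x_-U_1(a+1)$, and similarly for $U_2$. Eliminating $f(a,b)$ yields
\[
\mu_1x_-U_1(a+1)=-v_1(N_1+N_2),\qquad v_1=\frac{(1-q)x_-}{(1-q)x_-+qy_-},\quad v_2=1-v_1 .
\]
By \eqref{eq:row}, passing from $d$ to $\cK d$ replaces $\nu_1$ by $R_1\eta_1$. Since $\eta_1x_+^{a+1}=U_1(a+1)-\nu_1x_-^{a+1}$, it replaces $N_k$ by
\[
-\kappa_k\bigl[\theta_kN_k+(1-\theta_k)v_k(N_1+N_2)\bigr].
\]
The coordinates $N_k/(\kappa_k(1-\theta_k))$ are non-zero multiples of the two values of $d$ at rank $t$. In these coordinates, the matrix entry from input $k$ to output $k'$ is
\begin{equation}\label{eq:block}
-\kappa_k\bigl[\theta_k\ind_{\{k=k'\}}+(1-\theta_k)v_{k'}\bigr].
\end{equation}
Its absolute values sum over $k'$ to $\kappa_k$. This is \eqref{eq:diag}, with $m$ the absolute values of the two multipliers. \qed

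\end{document}
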